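# A short proof of the Frankl–Hubai–Pálvölgyi theorem on almost-monochromatic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Hubai and Pálvölgyi characterised the pairs $(S,s_0)$, with $s_0\in S\subset\mathbb Z^d$, that have an almost-monochromatic similar copy in every finite colouring of $\mathbb R^d$ without an infinite monochromatic arithmetic progression. We give a short, self-contained proof of their theorem in all dimensions.

## 1. Introduction

All colourings use finitely many colours. A colouring is *AP-free* if no infinite arithmetic progression $x,x+v,x+2v,\dots$ with $v\ne0$ is monochromatic. We write $|x|$ for the Euclidean norm. A *similarity* is an affine map of $\mathbb R^d$ that multiplies all distances by the same positive *ratio*.

Let $S\subset\mathbb R^d$ be a finite set with at least two points, and let $s_0\in S$. An *almost-monochromatic copy*, or *AM copy*, of $(S,s_0)$ is its image under a similarity $f$ such that $f(S\setminus\{s_0\})$ is monochromatic and $f(s_0)$ has a different colour. The point $s_0$ is *extreme* if $s_0\notin\operatorname{conv}(S\setminus\{s_0\})$.

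**Theorem 1** (Frankl, Hubai and Pálvölgyi [1, Theorem 5]). *Let $S\subset\mathbb Z^d$ be finite with $|S|\ge3$, and let $s_0\in S$. There is an AP-free colouring of $\mathbb R^d$ with no AM copy of $(S,s_0)$ if and only if $|S|>3$ and $s_0$ is not extreme.*

### Previous work and what is new

The only earlier proof I know is the one in [1]. It has three parts, and this note simplifies each of them.

1. **The colouring (Section 2).** In [1], space is cut into narrow cones, and each cone into slabs coloured from two alternating palettes. The verification orders the points by $\ell_1$-norm, locates the exceptional point in that order, and tunes three parameters through a trigonometric estimate. We keep the idea of geometrically growing cells, but use the dilates of finitely many cubes, as in a Whitney decomposition. There is one parameter, and the verification is one application of the pigeonhole principle. The same lemma excludes both AM copies and infinite progressions.

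2. **Three collinear points (Section 3).** The proof in [1] finds infinitely many monochromatic blocks with a common colour, difference and residue, and then interpolates between blocks using an auxiliary proposition. By taking a counterexample with the fewest colours, we need only one block and one division with remainder.

3. **An extreme point (Section 4).** Here we follow the plan of [1], which is to find a monochromatic lattice ball and grow it. The growth step in [1] invokes the density of rational matrices in the orthogonal group (see [4]). We replace that theorem by the standard device of perturbing a Householder reflection. One reflection suffices, and the growth step becomes a single inequality.

Like [1], we use the classical theorem of Gallai [3] and Witt [5]; see also [2]. A *homothet* of $F\subset\mathbb Z^d$ means a set $c+\lambda F$ with $c\in\mathbb Z^d$ and $\lambda$ a positive integer.

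**Gallai's theorem.** *For every finite nonempty $F\subset\mathbb Z^d$ and every $k$, there is a finite $W\subset\mathbb Z^d$ such that every $k$-colouring of $W$ contains a monochromatic homothet of $F$.*

Any translate of $W$ works too. So the case $d=1$ gives van der Waerden's theorem: every colouring of $\mathbb N$ has arbitrarily long monochromatic progressions. The standard proof of Gallai's theorem is recalled in the appendix.

## 2. The colouring

The *spread* of a finite set is the ratio of the largest to the smallest distance between two distinct points of the set. It is invariant under similarities.

**Lemma 2.** *For every integer $K\ge2$ there are a partition of $\mathbb R^d$ into bounded convex cells and a colouring, constant on each cell, with the following property. Every finite monochromatic set with at least three points and spread at most $K$ lies in a single cell.*

*Proof.* Put $M=6K$. Cut the shell $[-M,M)^d\setminus[-1,1)^d$ into finitely many half-open cubes $P$ of side $1/(dM)$. The sets $M^jP$, for $j\in\mathbb Z$, together with $\{0\}$, partition $\mathbb R^d$. These are the cells. Give $M^jP$ the colour $P$, and give the origin a colour of its own.

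Suppose that a finite set $X$ of colour $P$ has at least three points and meets more than one cell. After dilating by a power of $M$, we may assume that
$$X\subset P\cup M^{-1}P\cup M^{-2}P\cup\cdots$$
and that $X$ has a point $x$ in $P$. Put $r=|x|/M$. Since $|x|\ge1$, we have $\operatorname{diam}P\le 1/M\le r$. In particular, all points of $P$ have norm at most $2|x|$, so all points of $X\setminus P$ have norm at most $2r$.

By the pigeonhole principle, two points of $X$ lie both in $P$ or both outside $P$. Their distance is at most $4r$. The distance from $x$ to a point of $X\setminus P$ is at least $(M-2)r$. Hence the spread of $X$ is at least $(M-2)/4>K$. ∎

**Proof of Theorem 1, "if".** Apply Lemma 2 with $K$ at least the spread of $S\setminus\{s_0\}$. This set has at least three points, so any monochromatic similar copy of it lies in one cell. The cell is convex and $s_0$ is not extreme, so the cell also contains the image of $s_0$. Thus there is no AM copy.

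Three consecutive terms of a monochromatic progression have spread $2$, so they lie in one cell. Hence the whole progression lies in one cell. Cells are bounded, so the colouring is AP-free. ∎

## 3. Three collinear points

**Lemma 3.** *Let $0<b<q$ be integers. Every AP-free colouring of $\mathbb N$ contains points $z-qt,\ z-bt,\ z$, with $t\ge1$, such that the outer two have the same colour and the middle one has a different colour.*

*Proof.* Take a counterexample with the fewest colours. Its restriction to any infinite progression, re-indexed by $\mathbb N$, is again a counterexample. So every infinite progression contains every colour.

By van der Waerden's theorem, some infinite progression begins with $q$ terms of the same colour, say blue. It is not entirely blue. Label its terms $x_i$ by consecutive integers so that the first non-blue term is $x_0$. Then $x_{-q},\dots,x_{-1}$ are blue.

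The progression $x_0,x_b,x_{2b},\dots$ contains a blue term. Let $x_{bn}$ be the first, so that $n\ge1$. Let $t$ be the least positive integer with $bn-qt<0$. Then $-q\le bn-qt\le-1$, and $t\le n$ because $b<q$. Thus $x_{bn-qt}$ and $x_{bn}$ are blue, while $x_{bn-bt}=x_{b(n-t)}$ is not. So the colouring is not a counterexample after all. ∎

## 4. An extreme point

The next statement includes the quantitative result [1, Theorem 16].

**Lemma 4.** *Let $s_0$ be an extreme point of a finite set $S\subset\mathbb Z^d$ with $|S|\ge2$. For every $k$ there is an integer $\Lambda$ such that every $k$-colouring of $\mathbb Z^d$ contains either an AM copy of $(S,s_0)$ with ratio at most $\Lambda$, or a monochromatic homothet $c+\lambda\mathbb Z^d$ with $\lambda\le\Lambda$.*

*Proof.* Translate so that $s_0=0$, and put $T=S\setminus\{0\}$. Since $0\notin\operatorname{conv}T$, there is a unit vector $u$ with $\langle u,t\rangle<0$ for all $t\in T$.

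We claim that for every unit vector $w$ there is a linear similarity $A$, with integer matrix, such that
$$\langle w,At\rangle<-1\qquad\text{for all }t\in T.\tag{1}$$
If $w=u$, take a large integer multiple of the identity. Otherwise put $v=u-w$. The reflection
$$H_v(x)=x-\frac{2\langle x,v\rangle}{|v|^2}\,v$$
maps $u$ to $w$, so $\langle w,H_vt\rangle=\langle u,t\rangle<0$ for all $t\in T$. These finitely many inner products stay negative when $v$ is replaced by a sufficiently close rational vector. The matrix of $H_v$ is then rational, and a suitable positive integer multiple of it is the required $A$.

For fixed $A$, condition (1) is open in $w$. By compactness of the unit sphere, a finite family $\mathcal A$ of such matrices serves all $w$. Let $R$ be the maximum of $|At|^2$ over $A\in\mathcal A$ and $t\in T$.

Apply Gallai's theorem to $F=\{p\in\mathbb Z^d:|p|\le R\}$ to get a monochromatic set $c+\lambda F$, say blue. If $c+\lambda\mathbb Z^d$ is not entirely blue, take $p\in\mathbb Z^d$ of least norm such that $c+\lambda p$ is not blue. Then $|p|>R$. Choose $A\in\mathcal A$ satisfying (1) for $w=p/|p|$. For every $t\in T$,
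$$|p+At|^2<|p|^2-2|p|+R<|p|^2,$$
so $c+\lambda(p+At)$ is blue. The similarity $x\mapsto c+\lambda(p+Ax)$ therefore gives an AM copy.

The bound $\Lambda$ exists because $\mathcal A$ and the set $W$ in Gallai's theorem are finite and do not depend on the colouring. ∎

**Proof of Theorem 1, "only if".** Take an AP-free colouring of $\mathbb R^d$. If $s_0$ is extreme, Lemma 4 gives an AM copy, because $c+\lambda\mathbb Z^d$ contains an infinite progression.

In the remaining case, $S=\{s_0,s_1,s_2\}$ and $s_0$ lies strictly between $s_1$ and $s_2$. These are integer points, so $s_0=s_1+\frac bq(s_2-s_1)$ for some integers $0<b<q$. Apply Lemma 3 to the copy of $\mathbb N$ on a coordinate axis. A similarity taking $s_1$ to $z$ and $s_2$ to $z-qt$ takes $s_0$ to $z-bt$, so it gives an AM copy. ∎

This completes the proof of Theorem 1.

## 5. Two remarks

**A Ramsey-type ingredient is unavoidable.** Theorem 1 itself implies that every colouring of $\mathbb R^d$ has a monochromatic similar copy of any finite $T\subset\mathbb Z^d$ with $|T|\ge2$. To see this, add to $T$ a lattice point $s_0\notin\operatorname{conv}T$, and apply the theorem to the product of the given colouring with any AP-free one. For $d=1$ this is van der Waerden's theorem on the real line.

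**The application to unit circles also follows.** Let $T\subset\mathbb Q^2$ be a finite nonempty set of unit vectors with $0\notin\operatorname{conv}T$. Colour the plane so that points at distance $1$ have different colours. Theorem 2 of [1] gives a point $p$, an orthogonal map $V$, and a colour other than that of $p$ which appears on each of the unit circles centred at the points of $p+VT$.

The deduction in [1] works with our Lemma 4. Choose a positive integer $D$ with $DT\subset\mathbb Z^2$, and take $\Lambda$ for the pair $(DT\cup\{0\},0)$. Apply the lemma to the colouring of the rescaled lattice $N^{-1}\mathbb Z^2$, where $N=D\cdot\Lambda!$. For $\lambda\le\Lambda$, a translate of $(\lambda/N)\mathbb Z^2$ contains two points at distance $1$, so it is not monochromatic. We therefore get a point $p$ and a monochromatic set $p+rUT$ of another colour, with $U$ orthogonal and $0<r\le1$. Let $V$ be $U$ followed by rotation through $\arccos(r/2)$. For $t\in T$ we have $|rUt-Vt|^2=r^2-r^2+1=1$, so $p+rUt$ lies on the unit circle centred at $p+Vt$.

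## Appendix. The standard proof of Gallai's theorem

This is the usual colour-focusing argument, and it is not new.

Use induction on $|F|$, for all $k$ at once. The case $|F|=1$ is trivial. Otherwise translate so that $0\in F$, and put $E=F\setminus\{0\}$. An *$m$-fan* is a family of $m+1$ monochromatic sets $c+\lambda_iE$ of pairwise different colours, where $c\in\mathbb Z^d$ and $0=\lambda_0<\lambda_1<\dots<\lambda_m$ are integers.

We construct finite sets $W_m$ such that every $k$-colouring of $W_m$ contains a monochromatic homothet of $F$ or an $m$-fan. A $k$-fan needs $k+1$ colours, so $W=W_k$ will do. Start with $W_0=\{0\}$.

Given $W_m$, let $V$ be the finite set that the induction hypothesis provides for $E$ and $k^{|W_m|}$ colours. By adding finitely many points to $V$, we may assume that the monochromatic homothet $y+\mu E\subset V$ can always be chosen with $y\in V$. Put $W_{m+1}=V+W_m$.

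Let $\varphi$ be a $k$-colouring of $W_{m+1}$ with no monochromatic homothet of $F$. Colour each $v\in V$ by the function $w\mapsto\varphi(v+w)$ on $W_m$. All points of some $y+\mu E$, with $y\in V$, receive the same function $\psi$. This $\psi$ is a translate of part of $\varphi$, so it has no monochromatic homothet of $F$. It therefore has an $m$-fan $(c+\lambda_iE)_{0\le i\le m}$. For $e\in E$,
$$\varphi\bigl(y+c+(\mu+\lambda_i)e\bigr)=\psi(c+\lambda_ie).$$
Hence the $m+1$ sets $y+c+(\mu+\lambda_i)E$ are monochromatic, in different colours. The point $y+c$ has none of these colours, since otherwise it would complete a monochromatic homothet of $F$. Together with $\{y+c\}$, these sets form an $(m+1)$-fan. ∎

## References

[1] N. Frankl, T. Hubai and D. Pálvölgyi, *Almost-monochromatic sets and the chromatic number of the plane*, Discrete Comput. Geom. (2023). Conference version: SoCG 2020, LIPIcs 164, 47:1–47:15. Theorem numbers refer to arXiv:1912.02604.

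[2] R. L. Graham, B. L. Rothschild and J. H. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.

[3] R. Rado, *Note on combinatorial analysis*, Proc. London Math. Soc. (2) 48 (1943), 122–160. Gallai's theorem was first published here.

[4] E. Schmutz, *Rational points on the unit sphere*, Cent. Eur. J. Math. 6 (2008), 482–487.

[5] E. Witt, *Ein kombinatorischer Satz der Elementargeometrie*, Math. Nachr. 6 (1952), 261–262.
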